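\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\bf The energy states of quantum dots with an error bound\\ uniform in the radius and the angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A variational superpotential with $N$ additional poles is proved to give every energy level of a hydrogenic donor in a spherical quantum dot with a geometrically small error. Explicit upper and lower bounds follow for all states and all radii. The levels with at most $n$ nodes are obtained to relative accuracy $\varepsilon$ with a number of parameters of order $n+1+\ln(1/\varepsilon)$, whatever the radius and the angular momentum. This order is optimal for these superpotentials.
\end{abstract}

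\section{Introduction}

Supersymmetric Quantum Mechanics (SQM) describes a state through its superpotential \cite{Witten,Cooper}, so that an approximate superpotential supplies a variational wave function. Drigo Filho and Ricotta \cite{DR1,DR2} used this idea for a hydrogen atom at the centre of an impenetrable sphere of radius $R$, the simplest model of a donor in a quantum dot. With three parameters, Ref.~\cite{DR1} finds twenty upper bounds for the $1s$, $2p$ and $3d$ levels. Their errors, up to $0.29\%$, are known only by comparison with the numerical values of \cite{Varshni}.

Much more is now known about this system. The levels are the roots of an equation involving Kummer's function \cite{Burrows}, and they have been computed to very high precision at selected radii \cite{Aquino,Ciftci}. Fern\'andez, Aquino and Flores-Riveros \cite{FAF} multiplied a cut-off exponential by a polynomial and observed up to five correct digits for the ground state. Gannot \cite{Gannot} proved the asymptotic formula for a fixed level as $R\to\infty$. Helffer, Kachmar and Nicoleau \cite{HKN} extended the asymptotic analysis to highly excited levels at fixed angular momentum. For a given domain, Liu \cite{Liu} obtains guaranteed eigenvalue bounds from finite element and spectral computations.

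These works do not say how many parameters secure a given accuracy for {\it every} dot and {\it every} angular momentum. The wave function changes character as these vary, and a plain polynomial basis has to grow with the radius \cite{Amore}. Convergence rates of variational calculations were studied for fixed Hamiltonians in \cite{Klahn,Hill}. Exponential convergence that is uniform in a parameter is known for boundary layer problems \cite{Schwab}. We know of no such theorem for the confined atom.

Here we prove one. Theorem 1 encloses every level at every radius, with explicit constants. Theorem 2 shows that the number of parameters can also be made independent of the angular momentum. Theorem 3 shows that the resulting order cannot be improved.

\section{The variational method and SQM}

Let $H=-d^2/dr^2+V(r)$. A superpotential $W$ defines the function $\Psi_W=\exp(-\int W\,dr)$ and the factorization
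\[
\Big(-\frac{d}{dr}+W\Big)\Big(\frac{d}{dr}+W\Big)=-\frac{d^2}{dr^2}+W^2-W'.
\]
On an interval where $\Psi_W\neq0$, and when the boundary terms vanish, this gives
\begin{equation}\label{fact}
\int\big[v'^2+(W^2-W')v^2\big]dr=\int\Psi_W^2\,\big[(v/\Psi_W)'\big]^2dr\ \ge0 .
\end{equation}

The energy of a real trial function is
\[
E[\Psi]=\frac{\int(\Psi'^2+V\Psi^2)\,dr}{\int\Psi^2\,dr}.
\]
The $(n+1)$-th Ritz value of a linear trial space is the minimum, over its subspaces of dimension $n+1$, of the maximum of $E[\Psi]$. It is an upper bound to the level with $n$ nodes, and it cannot increase when the space is enlarged. To bound its error it is enough to exhibit one good subspace of dimension $n+1$.

It is awkward to build that subspace from the first $n+1$ eigenfunctions, because they have different exponential scales. We use Sturmian functions \cite{Rotenberg}, which all belong to one energy and differ in a coupling constant.

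\section{The confined Coulomb potential}

In effective Rydberg units the radial Hamiltonian is
\[
H=-\frac{d^2}{dr^2}+V(r),\qquad V(r)=\frac{l(l+1)}{r^2}-\frac2r,\qquad 0<r<R,
\]
with wave functions vanishing at both ends. Let $E$ be the level with $n$ nodes and $u$ its eigenfunction. Put
\[
\nu=l+1,\qquad m=n+l+1,
\]
so that $m$ is the principal quantum number. Then
\begin{equation}\label{crude}
-1/m^2\le E\le\pi^2m^2/R^2 .
\end{equation}
The first bound comes from removing the wall. The second comes from removing the charge, since the interlacing of Bessel zeros gives $j_{l+1/2,n+1}\le j_{1/2,m}=\pi m$.

The level $E$ passes through zero as $R$ varies, so errors cannot be measured relative to $E$. We measure them relative to the height of the level above the bottom of the well,
\[
T=E-U_0,\qquad U_0=\min_{0<r\le R}U(r),\qquad U(r)=\frac{(l+\frac12)^2}{r^2}-\frac2r .
\]
Here $U_0=-(l+\frac12)^{-2}$ if $R\ge(l+\frac12)^2$, and $U_0=U(R)$ otherwise. In particular $T\le E+4$. From $V=U-1/(4r^2)$ and (\ref{fact}),
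\begin{equation}\label{T}
T\int_0^Ru^2dr\ \ge\ \int_0^R r\big[(u/\sqrt r)'\big]^2dr\ \ge\ \frac{5}{R^2}\int_0^Ru^2dr .
\end{equation}
The last step uses the lowest Dirichlet eigenvalue $j_{0,1}^2/R^2$ of a disc.

We add $N$ simple poles, real or in conjugate pairs, to the superpotential of \cite{DR1}:
\begin{equation}\label{W}
W(r)=-\frac cr+b+\frac a{R-r}+\sum_{j=1}^N\frac1{r_j-r},\qquad a,c>\tfrac12,\quad b\in\mathbb R .
\end{equation}
Allowing poles at infinity, the trial functions are
\begin{equation}\label{trial}
\Psi(r)=r^c(R-r)^ae^{-br}P(r),\qquad \deg P\le N .
\end{equation}
The case $N=0$ is that of \cite{DR1}, and the case $a=c=1$ is the $s$-state function of \cite{FAF}. We write $E_N(b)$ for the $(n+1)$-th Ritz value of the space (\ref{trial}) with $a=1$ and $c=\nu$. It is an eigenvalue of a matrix problem of order $N+1$ whose entries are elementary integrals.

Three estimates are needed, according to the position of the wall. The properties of Laguerre and Jacobi polynomials used in them can be found in \cite{Szego}.

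\head{Lemma 1 (distant wall).} {\it Let $Z=2R/m$, let $K>n$ be an integer, and put
\[
\gamma_k=\sqrt{k(k+2\nu-1)},\qquad \rho_k=\frac{Z-2\nu-2k}{\gamma_k}-1,\qquad
\delta=(K-n)\prod_{k=n+1}^K\rho_k^{-2}.
\]
If $\rho_K\ge1$ and $\delta\le1$, then $E_{K-1}(1/m)-E\le16\,\delta\,T$.}

\head{Proof.} Put $z=2r/m$ and $w=z^{2\nu-1}e^{-z}$. Let $\Psi=z^\nu e^{-z/2}g(z)$, where $g$ is a polynomial with $g(Z)=0$. The factorization (\ref{fact}) with $W=-\nu/z+1/2$ gives
\begin{equation}\label{quot}
E[\Psi]+\frac1{m^2}=\frac4{m^2}\,\frac FD,\qquad
F=\int_0^Z(zg'^2-ng^2)\,w\,dz,\qquad D=\int_0^Zzg^2w\,dz .
\end{equation}
Let $\phi_k$ be the Laguerre polynomials, orthonormal for $w$ on $(0,\infty)$, with positive leading coefficients. They satisfy
\[
-(zw\phi_k')'=kw\phi_k,\qquad
\gamma_{k}\phi_{k}=(z-2\nu-2k+2)\phi_{k-1}-\gamma_{k-1}\phi_{k-2}.
\]
Since $\gamma_k$ increases and $\rho_1\ge\dots\ge\rho_K\ge1$, induction gives
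\begin{equation}\label{ratio}
\phi_k(z)\ge\rho_k\,\phi_{k-1}(z)>0\qquad(z\ge Z,\ \ 1\le k\le K).
\end{equation}

For $\deg f\le n$ take $g=f-\xi\phi_K$ with $\xi=f(Z)/\phi_K(Z)$. These $g$ give a trial subspace of dimension $n+1$. Normalize $\int_0^\infty f^2w\,dz=1$. The Schwarz inequality and (\ref{ratio}) give $(K-n)\xi^2\le(n+1)\delta$.

Write $I=\int_0^Zg^2w\,dz$ and $I'=\int_Z^\infty g^2w\,dz$, so that $I+I'=1+\xi^2$. By orthogonality, the integral of $(zg'^2-ng^2)w$ over $(0,\infty)$ is at most $(K-n)\xi^2$. Its integral over $(Z,\infty)$ is at least $(K-n)I'$, because $\phi_K>0$ there and
\[
\int_Z^\infty(zg'^2-Kg^2)\,w\,dz=\int_Z^\infty zw\,\phi_K^2\big[(g/\phi_K)'\big]^2dz\ge0 .
\]
Thus $F\le(K-n)(\xi^2-I')$. If $F\le0$, then $E[\Psi]\le E$ by (\ref{crude}). Otherwise $I>1$, and so
\[
F\le(n+1)\,\delta\,I\le mI .
\]

It remains to bound $D$ in this case. Integrating $(zwg^2)'$ over $(0,Z)$ gives
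\[
2\nu I=D-2\int_0^Zzwgg'\,dz\le D+2\sqrt{D(F+nI)}\le D+2\sqrt{(m+n)DI}.
\]
Hence $\sqrt{D/I}\ge\sqrt{m+n+2\nu}-\sqrt{m+n}\ge\nu/\sqrt{2m}$. By (\ref{quot}) and (\ref{crude}),
\[
E[\Psi]-E\le\frac{8(n+1)\delta}{m\nu^2}.
\]
Finally $R\ge m\nu$, so $T\ge(l+\frac12)^{-2}-m^{-2}\ge(n+1)/(2m\nu^2)$. \done

\head{Lemma 2 (close wall).} {\it Let $k_0\ge R/m+5m$ be an integer, and put $\delta'=10^{-3}\,m\,k_0^4\,8^{k_0-N}$. If $\delta'\le1$, then $E_N(0)-E\le\delta'\,T$.}

\head{Proof.} Put $\eta=m\,8^{k_0-N}$. Since $k_0\ge5$, the hypothesis gives $\eta\le1.6$, and hence $N\ge k_0$.

Let $x=r/R$, and use the scalar product $\langle f,g\rangle=\int_0^1fg\,dx/[x(1-x)]$. The operator
\[
\Lambda=x(1-x)\Big(-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}\Big)
\]
has the complete orthogonal set of eigenfunctions $\psi_k=x^\nu(1-x)P^{(1,2l+1)}_{k-1}(2x-1)$, $k\ge1$. Its eigenvalues are $k(k+2l+1)\ge k^2$. The trial space with $b=0$ is spanned by $\psi_1,\dots,\psi_{N+1}$, and
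\begin{equation}\label{B}
R^2\big(E[\Psi]-E\big)\int_0^1\Psi^2dx=\langle\Psi,B\Psi\rangle,\qquad B=\Lambda-Y,\qquad Y=(1-x)(2R+ER^2x).
\end{equation}
By (\ref{crude}) we have $-Y_-\le Y\le Y_+$, with $Y_+=2R+\frac52m^2$ and $Y_-=R^2/(4m^2)$. Put $\omega=(Y_++Y_-)/2$. Then
\begin{equation}\label{k0}
k_0^2\ge5Y_++4Y_-=Y_++8\omega .
\end{equation}
Subtracting a constant from $Y$ shows that $|\langle f,Yg\rangle|\le\omega\|f\|\|g\|$ when $f\perp g$. Since $Y$ is a quadratic polynomial, it couples $\psi_j$ to $\psi_k$ only if $|j-k|\le2$.

By (\ref{B}) and the min--max principle, the lowest $n+1$ eigenvalues of $B$ lie in $[-Y_+,0]$. Let $S$ be the span of their eigenvectors, and let $\Pi_k$ project on the $\psi_j$ with $j\ge k$. If $Bv=\mu v$ with $\mu\le0$, the scalar product with $\Pi_kv$ gives
\[
(k^2-Y_+)\|\Pi_kv\|^2\le\omega\,\|\Pi_kv\|\,\|\Pi_{k-2}v\| .
\]
By (\ref{k0}), $\|\Pi_kv\|\le\frac18\|\Pi_{k-2}v\|$ for $k\ge k_0$. We iterate this, expand in the $n+1\le m$ eigenvectors, and obtain
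\begin{equation}\label{tail}
\|\Pi_Nv\|^2\le\frac\eta8\,\|v\|^2,\qquad \|\Pi_{N+2}v\|^2\le\frac\eta{512}\,\|v\|^2\qquad(v\in S).
\end{equation}

For a unit vector $v\in S$ take $\Psi=v-\Pi v$, where $\Pi=\Pi_{N+2}$. Then $\|\Psi\|^2\ge0.99$, so these functions span a trial subspace of dimension $n+1$. As $Bv\in S$ and $\|Bv\|\le Y_+$, equations (\ref{tail}) and (\ref{k0}) give
\[
\langle\Psi,B\Psi\rangle=\langle v,Bv\rangle-\langle\Pi v,\Pi Bv\rangle+\langle\Psi,Y\Pi v\rangle
\le\frac{Y_+\eta}{512}+\frac{\omega\eta}{64}\le\frac{k_0^2\,\eta}{400}.
\]
Next, (\ref{fact}) with $\Psi_W=\sqrt{x(1-x)}$ gives Hardy's inequality, and so
\[
\int_0^1\frac{\Psi^2\,dx}{4x^2(1-x)^2}\le\int_0^1\Psi'^2dx\le\langle\Psi,\Lambda\Psi\rangle\le\langle v,\Lambda v\rangle\le Y_+ .
\]
By the Schwarz inequality, $\int_0^1\Psi^2dx\ge\|\Psi\|^4/(4Y_+)\ge k_0^{-2}$. Therefore $E[\Psi]-E\le k_0^4\eta/(400R^2)$, which is at most $\delta'T$ by (\ref{T}). \done

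When $l$ is large and the wall is not distant, the electron occupies a thin layer at the wall. Lemma 2 would then require $N$ to grow with $l$. The next lemma avoids this by adapting $b$ to the layer. From now on $C$ denotes positive absolute constants, which may change from line to line.

\head{Lemma 3 (large angular momentum).} {\it There are absolute constants $C$, $C_0\ge2$ and $M_0$ with the following property. Let $M\ge\max(n+1,M_0)$ be an integer, and suppose that
\[
\nu\ge C_0M,\qquad R<m\big(\nu+8\sqrt{M\nu}\big).
\]
Then $E_N(b)-E\le CM^8e^{-2M}\,T$ for some $N\le CM$ and some real $b$.}

\head{Proof.} {\it Step 1: the scale of the layer.} Let $L=l(l+1)$, and define $h>0$, $\alpha$ and $\beta$ by
\[
Lh^4+\max(L-R,0)\,h^3=M^2,\qquad \alpha=\frac{Lh^4}{M^2},\qquad\beta=\frac{(L-R)h^3}{M^2}.
\]
Then $\nu h^2\le2M$, so $h^2\le2/C_0$. The hypothesis gives $R-L\le18\nu^{3/2}M^{1/2}$. Hence either $\beta\ge0$ and $\alpha+\beta=1$, or $\alpha=1$ and $-C\le\beta<0$.

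Put $r=R(1-hx)$ with $0<x<1/h$. Put also $\tau=x/(1-hx)$, so that $R/r=1+h\tau$. The operator $h^2R^2(H-E)$ becomes $-d^2/dx^2+Q$, where
\[
Q=M^2(\alpha\tau^2+2\beta\tau-e_0),\qquad e_0=h^2R^2\big(E-V(R)\big)/M^2 .
\]
We have $e_0\ge-C$ because $E\ge\min V$. We have $e_0\le C$ when $h\le1/2$, by the min--max principle with the functions $\sin k\pi x$, $1\le k\le n+1$, on $0<x<1$. So there is an absolute $A\ge2$ such that
\begin{equation}\label{Q}
Q\ge-CM^2,\qquad |Q|\le CM^2(1+\tau^2),\qquad Q\ge\tfrac12M^2\tau\ge M^2\ \ \hbox{for }\tau\ge A .
\end{equation}
Now fix $C_0$ so large that $h\le1/(40A)$. On the complex disc $|x|\le20A$ we then have $|Q|\le CM^2$ and $|R/r|\le2$. On the real interval, $1\le R/r\le2(1+|Q|)$.

\smallskip
{\it Step 2: the Sturmian functions.} Write
\[
q[v]=\int(v'^2+Qv^2)\,dx,\qquad\|v\|^2=\int v^2dx,\qquad \|v\|_1^2=\int\big(v'^2+(1+|Q|)v^2\big)dx .
\]
Let $v_0,\dots,v_n$ be the lowest Dirichlet eigenfunctions of $-v''+Qv=\mu(R/r)v$, orthonormal with the weight $R/r$. By the min--max principle and (\ref{Q}), their eigenvalues satisfy $-CM^2\le\mu_j\le0$. Every $v=\sum t_jv_j$ with $\sum t_j^2=1$ therefore satisfies
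\begin{equation}\label{norms}
q[v]\le0,\qquad \tfrac12\le\|v\|_1^2\le CM^2\|v\|^2\le CM^2 .
\end{equation}

A decay estimate of Agmon's type \cite{Agmon} confines these functions to the layer. Put $Q_j=Q-\mu_jR/r\ge Q$ and
\[
F(x)=\int_x^{1/h}(v_j'^2+Q_jv_j^2)\,dx=-v_j(x)v_j'(x).
\]
Since $F(0)=0$, we have $F(A)\le CM^2\|v_j\|^2$. For $x\ge A$ we have $-F'\ge v_j'^2+M^2v_j^2\ge2MF$. Hence
\begin{equation}\label{decay}
\int_{2A}^{1/h}\big(v_j'^2+(1+|Q|)v_j^2\big)dx\le CM^2e^{-4M}\|v_j\|^2 .
\end{equation}
The same argument applies to $u$, for which $\mu=0$. For $M_0$ large, at least half of $\int u^2$ thus lies in $x\le2A$, where $R/2\le r\le R$. We apply Poincar\'e's inequality on that interval to $u/\sqrt r$, which vanishes at the wall. The first inequality of (\ref{T}) then gives
\begin{equation}\label{Tlayer}
T\ge(4AhR)^{-2}.
\end{equation}

\smallskip
{\it Step 3: approximation in the layer.} By (\ref{norms}), $|v_j|+|v_j'|\le CM$ at some point of $[0,1]$. Gronwall's inequality for $M|v_j|+|v_j'|$ along complex segments then gives $|v_j|\le e^{CM}$ on $|x|\le20A$. Let
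\[
G(x)=\big[(1-hx)e^{hx}\big]^\nu .
\]
On the same disc $|\ln G|\le\nu h^2|x|^2\le CM$. So $v_j/G$ is analytic there, bounded by $e^{CM}$, and zero at $x=0$. Let $P_j$ be its Taylor polynomial of degree $K=C_1M$ at the origin. For a large absolute integer $C_1$, Cauchy's estimates give
\begin{equation}\label{inner}
\|GP_j-v_j\|_1\le e^{-2M}\qquad\hbox{on }[0,8A].
\end{equation}
They also give $|P_j|+|P_j'|\le e^{CMx}$ for $x\ge1$. On $(0,1/h)$ we have
\[
0\le G\le1,\qquad \tau G\le xe^{hx}\le3x,\qquad |G'|=\nu h^2\tau G\le6Mx .
\]
By (\ref{Q}), the integrand of $\|GP_j\|_1^2$ is therefore at most $e^{C_2Mx}$ for $1\le x<1/h$, with $C_2$ absolute.

\smallskip
{\it Step 4: a cut-off inside the trial space.} For an integer $J$ put
\[
\chi(x)=e^{-y}\sum_{k=0}^J\frac{y^k}{k!},\qquad y=\frac{Jx}{4A}.
\]
For $x\ge0$ we have $0\le\chi\le1$ and $|\chi'|\le Je^{-y}y^J/J!\le J\chi$. We use the elementary bounds
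\[
\sum_{k\ge J}\frac{y^k}{k!}\le2^{-J}e^{2y},\qquad \sum_{k\le J}\frac{y^k}{k!}\le2^Je^{y/2}.
\]
They show that $1-\chi$ and $|\chi'|/J$ are at most $e^{-J/6}$ for $x\le2A$, and that $\chi\le e^{-y/7}$ for $x\ge8A$.

Take $J=C_3M$, with $C_3$ a large absolute integer, and put $\Psi_j=\chi GP_j$. All these functions have the form (\ref{trial}) with
\[
a=1,\qquad c=\nu,\qquad b=\frac\nu R-\frac J{4AhR},\qquad N=K+J-1 .
\]
On $[0,8A]$ write $\Psi_j-v_j=\chi(GP_j-v_j)-(1-\chi)v_j$. The first term is controlled by (\ref{inner}). The second is controlled by the bounds on $1-\chi$ and $\chi'$ for $x\le2A$, and by (\ref{decay}) for $x\ge2A$. For $x\ge8A$, we use (\ref{decay}) for $v_j$, while in $\Psi_j$ the decay of $\chi^2$ overcomes $e^{C_2Mx}$ once $C_3$ is large. Altogether,
\[
\|\Psi_j-v_j\|_1\le CM^2e^{-2M}.
\]

For $\Psi=\sum t_j\Psi_j$ with $\sum t_j^2=1$, it follows that $\|\Psi-v\|_1\le CM^3e^{-2M}$. By (\ref{norms}), for $M_0$ large,
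\[
\|\Psi\|\ge\frac1{CM},\qquad q[\Psi]\le2\|v\|_1\|\Psi-v\|_1+\|\Psi-v\|_1^2\le CM^6e^{-2M}.
\]
So the $\Psi_j$ span a space of dimension $n+1$ on which $E[\Psi]-E\le CM^8e^{-2M}/(hR)^2$. Equation (\ref{Tlayer}) completes the proof. \done

\section{Results}

The first result has explicit constants and requires no nonlinear minimization.

\head{Theorem 1.} {\it Let $R>0$, and let $n,l,p\ge0$ be integers. With $m=n+l+1$, choose
\[
N=13m+4+4p,\qquad
b=\begin{cases}1/m&\hbox{if }R\ge2m(3m+2+p),\\ 0&\hbox{otherwise.}\end{cases}
\]
Then $0\le E_N(b)-E\le16^{-p}\,T$. Equivalently,}
\begin{equation}\label{encl}
E_N(b)-\frac{E_N(b)-U_0}{16^p+1}\ \le\ E\ \le\ E_N(b).
\end{equation}

\head{Proof.} Put $J=3m+2+p$. Suppose first that $R\ge2mJ$, so that $Z\ge4J$. We apply Lemma 1 with $K=J-\nu\le N$. For $k\le K$ put $y=1-(k+\nu)/J$. Since $\gamma_k\le k+\nu$,
\[
\rho_k\ge\frac{4J}{k+\nu}-3=\frac{1+3y}{1-y}\ge e^{3y}.
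\]
The last step holds because the logarithmic derivative of the fraction is $4/[(1+3y)(1-y)]\ge3$. Hence $\rho_K\ge1$ and
\[
\prod_{k=n+1}^K\rho_k^{-2}\le e^{-3(J-m)(J-m-1)/J}\le e^{-3(J-2m-1)}\le20^{-(m+1+p)} .
\]
Using $p\,(4/5)^p\le2$, we find
\[
16\,\delta\le16(2m+2+p)\,20^{-(m+1+p)}\le\frac{16(2m+4)}{20^{m+1}}\,16^{-p}\le16^{-p}.
\]

Suppose next that $R<2mJ$. We apply Lemma 2 with $k_0=2J+5m=11m+4+2p$, so that $N-k_0=2m+2p$. The quantity $k_0^4\,4^{-p}$ decreases with $p$, and so it is at most $(15m)^4$. Thus
\[
\delta'\le51\,m^5\,64^{-m}\,16^{-p}\le16^{-p}.
\]
In both cases $E_N(b)-E\le16^{-p}(E-U_0)$. Solving for $E$ gives (\ref{encl}). \done

\noindent{\bf Table 1.} Degrees $N$ that guarantee an error below $\varepsilon T$ at every radius, by Theorem 1, for the states treated in Ref.~\cite{DR1}.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$\varepsilon$ & $p$ & $1s$ & $2p$ & $3d$\\ \hline
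$10^{-6}$ & 5 & 37 & 50 & 63\\ \hline
$10^{-12}$ & 10 & 57 & 70 & 83\\ \hline
$10^{-100}$ & 84 & 353 & 366 & 379\\ \hline
\end{tabular}
\end{center}

The degree in Theorem 1 grows with $l$. This growth disappears when $b$ is varied.

\head{Theorem 2.} {\it There is an absolute constant $C$ such that, for all $R>0$, all $n,l\ge0$ and all $0<\varepsilon<1$,}
\[
0\le\inf_bE_N(b)-E\le\varepsilon\,T\qquad\hbox{\it whenever}\quad N\ge C\big(n+1+\ln(1/\varepsilon)\big).
\]

\head{Proof.} Let $M$ be the least integer not below $n+1$, $M_0$ and $\ln(1/\varepsilon)$. We may take $M_0$ so large that $16M9^{-M}$ and the factor $CM^8e^{-2M}$ of Lemma 3 are both at most $e^{-M}$.

If $\nu<C_0M$, use Theorem 1 with $p=M$.

If $\nu\ge C_0M$ and $R\ge m(\nu+8\sqrt{M\nu})$, use Lemma 1 with $K=n+M\le2M$. Here $\gamma_K\le\sqrt{8M\nu}$ and $Z-2\nu-2K\ge12\sqrt{M\nu}$. Thus $\rho_K\ge3$ and $\delta\le M9^{-M}$.

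In the remaining case use Lemma 3. Each case gives an error at most $e^{-M}T$ with a degree at most $CM$. \done

The logarithm in Theorem 2 is necessary, even if $a$ and $c$ are varied as in \cite{DR1}.

\head{Theorem 3.} {\it There is an absolute constant $D$ such that, for all large $N$, the $1s$ level at radius $R=N$ satisfies $E[\Psi]-E\ge e^{-DN}$ for every nonzero function (\ref{trial}), whatever $a$, $b$, $c$ and $P$.}

\head{Proof.} The exact eigenfunction grows exponentially in both directions along the real axis, while a trial function can do so in only one. We show that too good an approximation would contradict this.

\smallskip
{\it The exact solution.} As $R\to\infty$ we have $E\to-1$, while the next level is at least $-1/4$. For large $N$ the gap thus exceeds $1/2$, and $E=-\kappa^2$ with $\kappa=1/(1+s)$, $0<s\le1/2$. The eigenfunction is $u=re^{-\kappa r}f(2\kappa r)$, where
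\[
f(z)={}_1F_1(-s;2;z)=1-\sum_{k\ge1}d_kz^k,\qquad
\frac s{2(k+3)!}\le d_k=\frac{s\,(1-s)_{k-1}}{k!\,(k+1)!}\le\frac s{k!}.
\]
Therefore $|u(r)|\le|r|e^{3|r|}$ for complex $r$. By concavity, $1-r/N\le f(2\kappa r)\le1$ on $[0,N]$. It follows that $\int_0^Nu^2dr\le1$, and that $e^{-2N}\le u\le1$ on $[N/8,7N/8]$.

The condition $f(2\kappa N)=0$ forces $s\ge e^{-2\kappa N}$. For fixed $X\ge3$, the lower bound on $d_k$ then gives $|u(XN)|\ge e^{\kappa(X-2)N-O(\ln N)}$. Kummer's transformation gives $f(-z)=e^{-z}{}_1F_1(2+s;2;z)\ge1$ for $z\ge0$, so $|u(-XN)|\ge e^{\kappa XN}$. Since $\kappa\ge2/3$, for large $N$ we obtain
\begin{equation}\label{growth}
|u(\pm XN)|\ge2,\qquad|u(XN)\,u(-XN)|\ge4e^{(X-1)N}.
\end{equation}

\smallskip
{\it The trial function.} Suppose that $E[\Psi]-E<e^{-DN}$, with $D\ge6$. The constants $C$ below do not depend on $D$. Scale $\Psi$ so that $v=\Psi-u$ is orthogonal to $u$ in $L^2(0,N)$. The gap gives $\|v\|^2\le4e^{-DN}$. The quadratic form of $H-E$ has the same value on $v$ as on $\Psi$, so Hardy's inequality gives $\|v'\|^2\le2e^{-DN}+4\|v\|\|v'\|$. Hence
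\begin{equation}\label{sup}
|\Psi-u|\le Ce^{-DN/2}\qquad\hbox{on }[0,N].
\end{equation}

With $x=r/N$, write $\Psi=e^{\Phi(x)}\tilde P(x)$, where $\max_{[0,1]}|\tilde P|=1$ and
\[
\Phi=c\ln x+a\ln(1-x)-bNx+\Phi_0 .
\]
By Bernstein's lemma \cite{Ransford}, a polynomial of degree at most $N$ that is bounded by $1$ on a subinterval of $[0,1]$ of length $1/8$ is bounded by $[C(1+|x|)]^N$ in the complex plane. So each of the intervals $[\frac18,\frac14]$, $[\frac7{16},\frac9{16}]$, $[\frac34,\frac78]$ contains a point where $|\tilde P|\ge e^{-CN}$. By (\ref{sup}) and the bounds on $u$, we have $|\Phi|\le CN$ at these three points.

Since $\Phi''\le-(a+c)$, the second divided difference gives $a+c\le CN$. It follows that $|b|\le C$ and $|\Phi_0|\le CN$. Thus every analytic continuation of $\Psi$ satisfies
\begin{equation}\label{upper}
|\Psi(Nx)|\le e^{-bN\,{\rm Re}\,x}\,(2+|x|)^{C_4N},
\end{equation}
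with $C_4$ absolute. Fix $X\ge3$ such that $(2+X)^{2C_4}<e^{X-1}$.

\smallskip
{\it The contradiction.} Let $\Omega$ be the union of the half-disc $\{|x|<X+1,\ {\rm Im}\,x>0\}$ and the two discs $|x\mp X|<1$. It is simply connected and contains neither $0$ nor $1$. So $\Psi-u$ continues analytically to $\Omega$, where it is bounded by $e^{CN}$. On the boundary segment $[\frac18,\frac78]$ it obeys (\ref{sup}). The two-constants theorem \cite{Ransford} gives
\[
|(\Psi-u)(\pm XN)|\le\big(Ce^{-DN/2}\big)^\theta e^{CN},
\]
where $\theta>0$ is the smaller of the harmonic measures of that segment at $\pm X$. For a large absolute $D$ the right side is at most $1$. Then (\ref{growth}) gives $|\Psi(XN)\Psi(-XN)|\ge e^{(X-1)N}$, which contradicts (\ref{upper}). \done

\head{Corollary.} {\it For $0<\varepsilon<1$, let $N_*(n,\varepsilon)$ be the least $N$ for which the Ritz values of (\ref{trial}) give every level with at most $n$ nodes to within $\varepsilon T$, for all $R$ and $l$. The parameters $a,b,c$ may be optimized separately in each case. Then}
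\[
C^{-1}\big(n+1+\ln(1/\varepsilon)\big)\ \le\ N_*(n,\varepsilon)+1\ \le\ C\big(n+1+\ln(1/\varepsilon)\big).
\]

\head{Proof.} The upper bound is Theorem 2. Counting dimensions gives $N_*\ge n$. Let $N_1$ be the threshold in Theorem 3, and apply that theorem with $N=\max(N_*,N_1)$. Since $T\le4$ there, we get $4\varepsilon\ge e^{-DN}$. These two facts give the lower bound. \done

\section{Comments and conclusions}

The superpotential (\ref{W}) yields the whole spectrum of the confined hydrogen atom with a proved error. One matrix eigenvalue bounds a level from both sides through (\ref{encl}), with no reference values and no information on neighbouring levels. Every four additional parameters divide the guaranteed error by sixteen, at all radii. When $b$ is varied, the number of parameters is also independent of the angular momentum, and its order is the best possible for this family.

The gain over the high-precision computations \cite{Aquino,Ciftci} lies in the guarantee and its uniformity, and not in further digits at one radius. The gain over \cite{Gannot,HKN} is that no limit is taken and $l$ is not fixed. Those asymptotic formulas remain the sharper description of the exponentially small shift caused by a very distant wall.

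The constants of Theorem 1 are conservative, and those of Theorems 2 and 3 have not been evaluated. Low degrees can already be accurate, as observed in \cite{FAF}. For example, at $R=1$ and $l=0$, direct integration with $\Psi=r(1-r)(46-3r-15r^2)$ gives $E[\Psi]=108301/22808\approx4.7484$. Ref.~\cite{DR1} finds $4.7565$ and quotes the exact value $4.7480$. The best constant in the uniform geometric rate remains to be determined.

\end{document}
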